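\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Spectrum of stimulated Hawking emission at the threshold of horizon formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long surface waves sent against an open channel flow are converted over an obstacle into short waves of positive and negative norm. The measured ratio of the two follows a Boltzmann law even in a flow without a horizon, where Hawking's formula supplies no temperature. We calculate this ratio, and the absolute conversion rates, for long obstacles over which the Froude number $F$ has a quadratic maximum close to one. We start from the linearized Euler equations with the full dispersion relation and prove convergence to a limit that we solve exactly. The ratio has Boltzmann form up to an explicit error bound, and its temperature is a single integral of elementary functions. This temperature tends to Hawking's value for well separated horizons and stays positive as they merge and disappear. At zero surface gravity it is $0.1156\sqrt{g/h}\,(h^2|F''|)^{3/4}$, where $h$ is the depth at the crest.
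\end{abstract}

\maketitle

\section{Introduction}

A horizon mixes waves of positive and negative norm. According to Hawking \cite{H}, their amplitudes $\alpha$ and $\beta$ at angular frequency $\omega$ obey
\begin{equation}
R\equiv\frac{|\beta|^2}{|\alpha|^2}=e^{-\omega/T},\qquad T=\frac{\kappa}{2\pi},
\label{hawking}
\end{equation}
where $\kappa$ is the surface gravity and temperatures are expressed as frequencies. Unruh carried the argument over to sound in a moving fluid \cite{U81}, and Sch\"utzhold and Unruh to surface waves \cite{SU}. For an isolated horizon in a slowly varying flow, the law survives dispersion \cite{disp}.

Weinfurtner, Tedford, Penrice, Unruh and Lawrence measured $R$ in a flume and found $\ln R$ to be linear in frequency \cite{W}. The conversion did not take place at a phase velocity horizon, so they could predict the slope only in order of magnitude. Later work showed that such flows are subcritical, that they transmit low frequencies, and that $|\beta|^2$ itself is not Planckian \cite{MP,E}. The passage from transcritical to subcritical flow has been followed numerically with a quartic truncation of the dispersion relation \cite{MP,RMP}.

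The closest analytical work is by Coutant and Weinfurtner \cite{CW}. They treated the quartic model, including a parabolic Froude profile, at first order in a Bremmer series. This applies to subcritical flows in which the conversion is weak. Low frequency results are also known for the Korteweg--de Vries (KdV) model \cite{KdV}. Other model equations have been treated by tunnelling methods \cite{DLS}, by complex turning points \cite{BCV}, and exactly for special profiles \cite{exact}. To our knowledge there is no formula for the regime in which the two horizons over an obstacle merge. The conversion is strong there, and no turning point can be treated in isolation.

Here we solve this regime for the untruncated water wave equations. Let $h$ be the depth at the crest, and let $F_{\max}$ and $F''$ be the Froude number and its second spatial derivative there. To leading order the relevant parameters are
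\begin{equation}
\ep=h\sqrt{3|F''|},\qquad \mu=\frac{6(1-F_{\max})}{\ep},\qquad
\omega_0=\frac{\ep^{3/2}}{6}\sqrt{\frac gh},\qquad \Omega=\frac{\omega}{\omega_0}.
\label{par}
\end{equation}
There are two horizons for $\mu<0$ and none for $\mu>0$. We find the limits of $|\alpha|^2$ and $|\beta|^2$ as $\ep\to0$, for every real $\mu$ and every $\Omega>0$. Equations (\ref{ratio}), (\ref{temp}) and (\ref{bound}) then take the place of (\ref{hawking}).

\section{Surface waves on a steady flow}

Consider a two-dimensional irrotational flow of an ideal fluid, from left to right, without surface tension. We choose units in which $g$ and the flow rate equal one. Following Unruh \cite{U12} (see also \cite{CP}), we use the steady velocity potential $s$ and stream function $\psi$ as coordinates. The fluid then fills the strip $-1<\psi<0$, whatever the shape of the bed.

Let $v(s)$ and $\theta(s)$ be the speed and inclination of the flow at the surface. Bernoulli's law gives $\sin\theta=-v^2v_s$, and the effective gravity normal to the surface is $\cos\theta+v^3\theta_s$. Define
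\begin{equation}
w=F^2=\frac{v^3}{\cos\theta+v^3\theta_s},\qquad \tau=v^{-2},\qquad \sigma=w\tau .
\end{equation}
In uniform flow $h=1/v$, and $F$ is the usual Froude number.

Let $\phi$ be the perturbation of the potential at the surface, and $\chi/v$ the normal displacement of the surface. The linearized dynamic and kinematic conditions are \cite{U12}
\begin{equation}
(\tau\partial_t+\partial_s)\phi=-\chi/w,\qquad (\tau\partial_t+\partial_s)\chi=-K\phi_{ss},
\end{equation}
where $K$ is the Fourier multiplier, with $k=-i\partial_s$,
\begin{equation}
K(k)=\frac{\tanh k}{k}=\sum_{j\ge0}\frac{2}{k^2+\nu_j^2},\qquad \nu_j=(j+\tfrac12)\pi .
\label{K}
\end{equation}
Take time dependence $e^{-i\omega t}$, and set $p=\phi_s$, $b=i\omega\phi$ and $m=\chi+Kp$. Here $b$ and $m$ are the perturbations of the Bernoulli head and of the flow rate. The equations become
\begin{equation}
b_s=i\omega p,\qquad m_s=i\omega\tau(m-Kp),\qquad (K-w)p=n\equiv m-\sigma b .
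\label{sys}
\end{equation}
They imply
\begin{equation}
m_s=-i\omega\sigma(p-\tau b),\qquad n_s=-2i\omega\sigma p+(i\omega\sigma\tau-\sigma_s)b .
\label{ns}
\end{equation}

We consider families of flows $v(s)=V_\ep(\ep s)$ with the following properties.
\begin{enumerate}
\item[(i)] For some $v_\infty\in(0,1)$, the function $V_\ep-v_\infty$ and each of its derivatives are bounded and decay exponentially, uniformly in $\ep$.
\item[(ii)] $V_\ep$ converges uniformly to $V_0$, where $V_0(0)=1$ and $0<V_0<1$ elsewhere.
\item[(iii)] $w_s(0)=0$, $w_{ss}(0)=-2\ep^2/3$, and $3(1-w(0))/\ep\to\mu$.
\end{enumerate}
Condition (iii) and $\omega=\ep^{3/2}\Omega/6$ are the precise form of (\ref{par}).

Such flows exist as exact solutions of the steady Euler equations, by the inverse construction of \cite{U12}. Take for instance $v=v_\infty+(1-v_\infty+\delta\ep)\sech\ep s$, and continue $d(x+iy)/d(s+i\psi)=e^{i\theta}/v$ analytically into the strip. For small $\ep$ its real part is positive, so the map is one-to-one, and the image of $\psi=-1$ is the bed. Rescaling $\ep$ and choosing $\delta$ gives (iii) with any $\mu$. Because the hydraulic specific energy is stationary at $F=1$, these obstacles have very flat tops.

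Far from the obstacle, plane waves $e^{iks}$ satisfy
\begin{equation}
\Delta(k)\equiv k\tanh k-w_\infty(k-\omega\tau_\infty)^2=0,
\end{equation}
and carry a norm flux proportional to $\Delta'(k)|\phi|^2$. For small $\omega$ there are four real roots. Two are long waves, travelling downstream and upstream, with
\begin{equation}
k=O(\omega),\qquad m\simeq\pm cb,\qquad \Delta'\simeq\pm2c\omega,\qquad c=v_\infty^{-1/2}.
\label{long}
\end{equation}
The other two are short waves with $k=\mp k_0+O(\omega)$, where $K(k_0)=w_\infty$. They have positive and negative norm respectively, and both are carried downstream.

The experiment corresponds to a bounded solution of (\ref{sys}) that contains only the transmitted long wave as $s\to-\infty$. We define $|\alpha|^2$ and $|\beta|^2$ as the magnitudes of the two short wave fluxes at $s\to+\infty$, divided by that of the incident long wave.

\section{Analytical Procedure}

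We prove that for small $\ep$ this solution exists and is unique up to a factor, and that in the limit it is governed by
\begin{equation}
P''+(\mu+X^2)P=n,\qquad n'=-i\Omega P .
\label{crest}
\end{equation}
Here $X=\ep^{1/2}s$, $P=\ep p/3$, and primes on these fields denote $d/dX$. This is the linear KdV model \cite{KdV} with a parabolic profile. The model does not hold away from the crest, where $1-F$ is not small, so we need estimates along the whole channel. For a bounded solution of (\ref{sys}), put
\begin{equation}
\rho=\min(1+|X|,\ep^{-1/2}),\qquad
{\cal N}=\sup_s\big(|b|+|m|+\rho^{1/2}|P|\big).
\end{equation}
Constants in the estimates below do not depend on $\ep$ or $s$.

The first step is to make the equations local. Suppose a multiplier is analytic and $O(|k|^l)$ in $|\Im k|\le1$. By Plancherel's theorem it maps the Sobolev space $H^{j+l}$ to $H^j$ with either weight $e^{\pm s}$, and hence with the weight $\sech(s-s_0)$. In particular, if a function and all its derivatives are bounded by $\delta$ times polynomials in $|s-s_0|$, its image is $O(\delta)$ at $s_0$.

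The function $\Lambda=\ep^{-1}\rho^{-1/2}{\cal N}$ satisfies $\Lambda(s)\le(1+|s-s_0|)\Lambda(s_0)$, and $b$, $m$ and $p$ are $O(\Lambda)$. Since $p=(Kp-n)/w$ and $K$ gains one derivative, induction in (\ref{sys}) shows that all their $s$-derivatives are $O(\Lambda)$ too. By (\ref{ns}), $n_s$ and its derivatives are $O(\ep^{3/2}\Lambda)$.

Let dots denote derivatives with respect to $k^2$. Let $\lambda(s)>-\pi^2/4$ be the value of $k^2$ at which $K=w(s)$, and let $a=-3\dot K$ there. Near $w=1$ we have $\lambda\simeq3(1-w)$ and $a\simeq1$. Fix $s_0$, mark values at $s_0$ by a subscript $0$, and define
\begin{equation}
\frac1{M(k)}=\frac{K(k)-w_0}{\lambda_0-k^2}=\sum_j\frac{2}{(k^2+\nu_j^2)(\lambda_0+\nu_j^2)} .
\label{M}
\end{equation}
The sum has positive real part for $|\Im k|\le1$. Thus $M$ is analytic and $O(k^2)$ there, uniformly in $s_0$. Applying $M$ to the last equation of (\ref{sys}) gives the exact relation
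\begin{equation}
(\partial_s^2+\lambda_0)p=M\,[\,n+(w-w_0)p\,].
\label{frozen}
\end{equation}
Expand $w$ to first order about $s_0$. At $s_0$ the right side is then
\begin{equation}
M(0)\,n-2w_s\dot M\,p_s+O(\ep^{3/2}\Lambda).
\end{equation}
Now write $2\dot M=N+(\lambda_0-k^2)N_1(k)$. The constant $N$ is the value of $\ddot K/\dot K^2$ at $k^2=\lambda_0$, so that $w_sN=a_s/a$. By the $s$-derivative of (\ref{frozen}), the term in $N_1$ contributes only $O(\ep^2\Lambda)$. Since $s_0$ was arbitrary, we have on the whole line
\begin{equation}
\begin{aligned}
(aP')'+aUP&=dn+O(\ep^{1/2}\rho^{-1/2}{\cal N}),\\
b'=\tfrac i2\Omega P,\qquad m'&=-\tfrac i2\Omega\sigma P+O(\ep|b|),
\end{aligned}
\label{local}
\end{equation}
where $U=\lambda/\ep$ and $d=aM(0)/3$. On bounded intervals of $X$, the coefficients $a$, $d$ and $\sigma$ tend to one and $U\to\mu+X^2$. The limiting system is (\ref{crest}) together with $(m+b)'=0$.

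The second step is to follow the waves along the slopes. By (i)--(iii) there is a fixed large $X_0$ such that, for $|X|\ge X_0$, $U$ is comparable to $\rho^2$, $U'=O(\rho)$ and $U''=O(1)$. The $j$th derivatives of $a$, $d$ and $\sigma$ are $O(\rho^{-j})$. On each side of the crest, the functions
\begin{equation}
P_\pm=a^{-1/2}U^{-1/4}\exp\Big(\mp i\int\sqrt U\,dX\Big),
\end{equation}
with phases measured from $|X|=X_0$, therefore satisfy
\[
(aP_\pm')'+aUP_\pm=O(\rho^{-5/2}),\qquad a(P_+P_-'-P_-P_+')=2i .
\]
Define $Y=(\tilde b,\tilde m,A_+,A_-)$ by
\begin{equation}
\begin{aligned}
P-\frac{dn}{aU}&=A_+P_++A_-P_-,&\qquad P'&=A_+P_+'+A_-P_-',\\
\tilde b&=b+\frac{i\Omega P'}{2U},&\tilde m&=m-\frac{i\Omega\sigma P'}{2U}.
\end{aligned}
\label{Y}
\end{equation}
Then $|Y|$ is comparable to $|b|+|m|+\rho^{1/2}|P|+\rho^{-1/2}|P'|$. Differentiating (\ref{Y}) and using (\ref{local}) gives
\begin{align*}
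A_+'P_++A_-'P_-&=-\Big(\frac{dn}{aU}\Big)'=O(\rho^{-5/2}|Y|),\\
a(A_+'P_+'+A_-'P_-')&=O(\rho^{-5/2}|Y|+\ep^{1/2}\rho^{-1/2}{\cal N}).
\end{align*}
In $\tilde b'$ and $\tilde m'$ the terms proportional to $P$ cancel. Altogether,
\begin{equation}
|Y'|=O(\rho^{-2}|Y|+\ep^{1/2}\rho^{-1}{\cal N}).
\label{gron}
\end{equation}

Let $\ell=\ln^2(1/\ep)$ and $X_*=\ep^{-1/2}\ell$. For $X_1\ge X_0$,
\[
\int_{X_1}^{X_*}\rho^{-2}dX\le X_1^{-1}+\ep^{1/2}\ell,\qquad
\int_0^{X_*}\ep^{1/2}\rho^{-1}dX=O(\ep^{1/2}\ell).
\]
Apply Gronwall's inequality to (\ref{gron}), and to (\ref{local}) on $|X|\le X_0$. Throughout $|X|\le X_*$ this gives
\begin{equation}
|b|+|m|+\rho^{1/2}|P|+\rho^{-1/2}|P'|=O\big(|Y(-X_*)|+\ep^{1/2}\ell{\cal N}\big).
\label{inside}
\end{equation}
Moreover, $Y$ changes by $O(X_1^{-1}+\ep^{1/2}\ell)\,(|Y(-X_*)|+{\cal N})$ on each of the two intervals $X_1\le|X|\le X_*$.

The third step is to connect with the ends of the channel. Write the last equation of (\ref{sys}) as $p=(Kp-m)/w+\tau b$. The system is then its constant coefficient limit, with sources
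\[
i\omega(\tau-\tau_\infty)(m-Kp),\qquad (w^{-1}-w_\infty^{-1})(Kp-m)+(\tau-\tau_\infty)b
\]
in the second and third equations. Call this source vector $S$. The constant coefficient symbol has determinant $\Delta/w_\infty$, and its inverse is a constant matrix plus $O(1/k)$. By (\ref{M}) and Rouch\'e's theorem, the four real roots are the only zeros of $\Delta$ in $|\Im k|\le1$.

Define the Green function $G$ by Fourier inversion along $\Im k=-1$. For $s>0$, move the contour to $\Im k=1$. This expresses $G$ as a delta function, four plane waves supported on $s>0$ with amplitudes $O(1/\omega)$, and a remainder that is uniformly square integrable after multiplication by $e^{|s|}$. The solutions we seek are exactly those of
\begin{equation}
\Psi=\eta\,\Psi_{\rm up}+G*S[\Psi],\qquad \Psi=(b,m,p),
\label{LS}
\end{equation}
where $\Psi_{\rm up}$ is the upstream long wave with $b=e^{iks}$ and $\eta$ is a constant.

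We work with bounded continuous $p$, and with $b$ and $m$ bounded in $C^1$. The kernel of $K$ is integrable, so $Kp$ is equicontinuous on bounded sets. The coefficients in $S$ decay exponentially. By the Arzel\`a--Ascoli theorem, $\Psi\mapsto G*S[\Psi]$ is compact for each $\ep$.

For $|X|\ge X_*/2$, the source and its derivatives are $O(\ep^j{\cal N})$ for every $j$. To this accuracy, $\Psi$ and its derivatives are given by $\eta\Psi_{\rm up}$ for $X\le-X_*$, and by a sum of four plane waves for $X\ge X_*$. The long wave phases at $\pm X_*$ are $O(\ep^{1/2}\ell)$. Hence
\[
Y(-X_*)=\eta\,(1,-c,0,0)+o(|\eta|+{\cal N}).
\]
At $X_*$, long waves of unit $b$ contribute $(1,\pm c,0,0)+o(1)$ to $Y$. Short waves with $a^{1/2}U^{1/4}|P|=1$ contribute $(0,0,1,0)$ and $(0,0,0,1)$, up to phases and $o(1)$. These four vectors are independent, so $Y(X_*)$ controls the solution beyond $X_*$. With (\ref{inside}) we conclude that
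\begin{equation}
{\cal N}\le O(|\eta|)+o(1)\,{\cal N}.
\end{equation}
For small $\ep$ this gives uniqueness in (\ref{LS}), and the Fredholm alternative gives existence.

Take $\eta=1$, so that ${\cal N}$ is bounded. By (\ref{local}), every sequence $\ep\to0$ has a subsequence along which $(b,m,P,P')$ converges locally uniformly to a solution of the limiting system. By the estimate following (\ref{inside}), that solution has $Y(-\infty)=(1,-c,0,0)$, and its $Y(+\infty)$ is the limit of $Y(X_*)$. The limiting system obeys (\ref{gron}) without the last term, so $Y(-\infty)$ determines its solution. The whole family therefore converges.

It remains to read off the fluxes. Let $n_\pm=n(\pm\infty)$ in the limiting solution, and let $A_\pm$ now denote the values at $+\infty$. We have $n_-=-(1+c)$ and $m+b=1-c$. The incident wave thus has amplitude
\[
b_{\rm in}=\frac12\Big(b-\frac mc\Big)\Big|_{+\infty}=\frac{n_+/n_--r^2}{1-r^2},\qquad r=\frac{c-1}{c+1},
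\]
and its flux has magnitude $2c|b_{\rm in}|^2/\omega$ by (\ref{long}). For the short waves $|\Delta'|\simeq2ak_0^3/3$, which gives fluxes $\Omega|A_\pm|^2/\omega$. Therefore
\begin{equation}
|\alpha|^2\to\frac{2\Omega(1-r^2)|A_+|^2}{|n_+-r^2n_-|^2},\qquad
|\beta|^2\to\frac{2\Omega(1-r^2)|A_-|^2}{|n_+-r^2n_-|^2}.
\label{lim}
\end{equation}
We check below that the denominator is not zero. These expressions do not depend on the normalization of $P$, so any nonzero solution of (\ref{crest}) without short waves at $-\infty$ may be used.

\section{Results}

From now on $\alpha$, $\beta$ and $R$ refer to the limit $\ep\to0$. We solve (\ref{crest}) in wavenumber space, as is customary for a linear profile \cite{disp}. With $P=\int e^{ikX}\hat P(k)\,dk$, a parabolic profile gives the second order equation
\begin{equation}
\frac{d^2\hat P}{dk^2}+\Big(k^2-\mu-\frac\Omega k\Big)\hat P=0 .
\label{keq}
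\end{equation}
The substitution $k=e^{-3i\pi/4}u$, $E=e^{i\pi/4}\Omega$ turns it into an oscillator with a Coulomb term,
\begin{equation}
-f_{uu}+(u^2+i\mu)f=\frac Eu f .
\label{osc}
\end{equation}
Let $f(u;E)$ be the solution with $f=u^{-(1+i\mu)/2}e^{-u^2/2}(1+O(1/u))$ at infinity in $|\arg u|\le\pi/2$ \cite{O}. It is entire in $E$. Its expansion at the origin,
\begin{equation}
f=D(E)\,(1-Eu\ln u)+C(E)\,u+O(u^2\ln u),
\label{origin}
\end{equation}
defines two entire functions $D$ and $C$.

We first locate the zeros $E_j=e^{i\pi/4}\Omega_j$ of $D$. At such a zero, $f$ gives a solution of (\ref{keq}) on $k<0$ that vanishes at $k=0$. At $-\infty$ it has phase $k^2/2$ to leading order, and $\Im(\hat P^*d\hat P/dk)\to-e^{-\pi\mu/4}$. Multiplying (\ref{keq}) by $\hat P^*$ and integrating gives
\[
e^{-\pi\mu/4}=-\Im\Omega_j\int_{-\infty}^0|\hat P|^2\frac{dk}{|k|}.
\]
Thus $\Im(e^{-i\pi/4}E_j)<0$ for every real $\mu$. The same holds for $E_j^*$, which is a zero for $-\mu$. Hence $|\arg E_j|<\pi/4$, that is,
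\begin{equation}
\Re\Omega_j>0,\qquad \Im\Omega_j<0 .
\label{quad}
\end{equation}
In particular $D(\pm E)\ne0$ for real $\Omega$.

Now integrate along the contour that runs from $\infty e^{-3i\pi/4}$ to $0$ and on to $\infty e^{-i\pi/4}$. On the left ray take $\hat P=f(u;E)/D(E)$. On the right ray take $\hat P(k;\Omega)=\hat P(-k^*;-\Omega)^*$, which also solves (\ref{keq}). Both pieces decay like Gaussians and equal one at $k=0$.

Define $n$ by the first equation of (\ref{crest}), and integrate by parts twice in $n'$. The boundary terms at $k=0$ are proportional to the jump of $\hat P$ and to $k\,d\hat P/dk$, so they vanish. Equation (\ref{keq}) then gives $n'=-i\Omega P$, as required.

Near the origin, $\hat P=1+\Omega k\ln(ik)+c_{L,R}\,k+O(k^2\ln k)$ on the left and right rays, with
\[
c_L(\Omega)=e^{3i\pi/4}\frac{C(E)}{D(E)}+\frac{i\pi\Omega}4,\qquad c_R(\Omega)=-c_L(-\Omega)^* .
\]
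For $X<0$, terms analytic in the lower half plane integrate to zero. Watson's lemma gives $P\simeq(c_L-c_R)/X^2$ as $X\to-\infty$, and likewise for the derivatives. No short waves are present there, so this is the solution we need, and $n_-=c_L-c_R$.

By Jordan's lemma the contour can be rotated onto the real axis. Fourier inversion then gives $n_+-n_-=-i\Omega\int P\,dX=-2\pi i\Omega$. As $X\to+\infty$, the short waves come from the stationary points $k\simeq\mp X$. We obtain
\begin{equation}
|A_\pm|^2=\frac{2\pi e^{-\pi\mu/4}}{|D(\pm E)|^2},\qquad
n_-=c_L(\Omega)+c_L(-\Omega)^*,\qquad n_+=n_--2\pi i\Omega .
\label{amp}
\end{equation}
Together with (\ref{lim}), these are the absolute conversion rates.

The function $D$ is a spectral determinant. Let $H=-\partial_u^2+u^2$ on $u>0$ with a Dirichlet condition, and let ${\cal K}=u^{-1/2}(H+i\mu)^{-1}u^{-1/2}$. Mehler's formula and the method of images give
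\begin{equation}
\Tr\big(u^{-1/2}e^{-tH}u^{-1/2}\big)
=\int_0^\infty\frac{e^{-u^2\tanh t}-e^{-u^2\coth t}}{\sqrt{2\pi\sinh2t}}\,\frac{du}{u}
=\frac{\ln\coth t}{\sqrt{2\pi\sinh2t}} .
\label{heat}
\end{equation}
This is integrable in $t$. Hence $u^{-1/2}H^{-1/2}$ is Hilbert--Schmidt and $\cal K$ is trace class.

Let $f_0$ be the solution of (\ref{osc}) with $f_0\simeq u$ at the origin. The kernel of $(H+i\mu-E/u)^{-1}$ is $f_0(u_<)f(u_>)/D$. Differentiate (\ref{osc}) in $E$, multiply by $f_0$ and integrate. There is no contribution from infinity, because $\partial_Ef=O(f/u)$. The result is
\[
\frac{d\ln D}{dE}=-\frac1D\int_0^\infty f_0f\,\frac{du}u=-\Tr\big[{\cal K}(1-E{\cal K})^{-1}\big].
\]
Thus $D(E)/D(0)=\det(1-E{\cal K})$, an identity of Jost--Pais type \cite{JP}. For a trace class operator the determinant is $\prod_j(1-E/E_j)$, and $\sum_jE_j^{-1}=\Tr{\cal K}$ converges absolutely \cite{S}. Closely related determinants and sums have been studied for anharmonic oscillators \cite{VW}.

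The measured ratio now follows from (\ref{lim}) and (\ref{amp}):
\begin{equation}
R=\left|\frac{D(e^{i\pi/4}\Omega)}{D(-e^{i\pi/4}\Omega)}\right|^2
=\prod_j\left|\frac{\Omega_j-\Omega}{\Omega_j+\Omega}\right|^2 .
\label{ratio}
\end{equation}
It depends only on $\mu$ and $\Omega$. The rest of the obstacle and the depth of the channel have dropped out. By (\ref{quad}), $0<R<1$; the product is not empty because $\Re\Tr{\cal K}>0$.

Equation (\ref{crest}) conserves $|n|^2+2\Omega\Im(P^*P')$. It follows that $|n_+|^2-|n_-|^2=2\Omega(|A_+|^2-|A_-|^2)>0$. The denominator in (\ref{lim}) is therefore nonzero.

By (\ref{ratio}), $\ln R$ is odd in $\omega$. Its slope at the origin is $-1/T$, where $\omega_0/T=4\sum_j\Re\Omega_j^{-1}=4\Re(e^{i\pi/4}\Tr{\cal K})$. Inserting (\ref{heat}) gives our main formula,
\begin{equation}
\boxed{\ \frac{\omega_0}{T}=\sqrt{\frac8\pi}\int_0^\infty
\cos\Big(\mu t-\frac\pi4\Big)\,\frac{\ln\coth t}{\sqrt{\sinh2t}}\,dt .\ }
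\label{temp}
\end{equation}
By (\ref{quad}), $T$ is positive and finite for every $\mu$, with or without a horizon.

At $\mu=0$ the surface gravity vanishes. With $\xi=\tanh t$, the right side of (\ref{temp}) becomes $-\sqrt{2/\pi}\int_0^1\xi^{-1/2}(1-\xi^2)^{-1/2}\ln\xi\,d\xi$. This is a derivative of the beta function and equals $\Gamma(1/4)^2/4$. A critical flow therefore has
\begin{equation}
T=\frac{4\,\omega_0}{\Gamma(1/4)^2}\approx0.1156\,\sqrt{\frac gh}\,\big(h^2|F''|\big)^{3/4}.
\label{crit}
\end{equation}
The conversion rates (\ref{lim}) remain of order one here. A crest thus differs from the step-like flow of \cite{BCV}, for which no conversion was found at criticality.

For large $|\mu|$, the integral (\ref{temp}) is governed by the endpoint $t=0$. There its non-oscillating factor is $(2t)^{-1/2}(1-t^2/3+\dots)(-\ln t+t^2/3+\dots)$. Termwise integration \cite{O} gives
\begin{align}
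T&=\frac{\kappa}{2\pi}\Big(1-\frac1{4\mu^2}+O(\mu^{-4})\Big),&&\mu\to-\infty,\label{trans}\\
T&=\frac{\kappa}{4(\ln4\mu+\gamma)}\big(1+O(\mu^{-2})\big),&&\mu\to+\infty,\label{sub}
\end{align}
where $\kappa=2\sqrt{|\mu|}\,\omega_0$ and $\gamma$ is Euler's constant. For $\mu<0$, this $\kappa$ is the surface gravity $|F_s|$ at the horizons $X=\pm\sqrt{|\mu|}$. Equation (\ref{trans}) thus recovers Hawking's temperature, lowered by the fraction $h^2|F''|/[48(F_{\max}-1)^2]$. For a quadratic maximum, this answers the question raised in \cite{MP} of how a small $F_{\max}-1$ limits Hawking's prediction.

We next ask how far the Boltzmann form extends. At a zero of $D$, normalize $f$ on $u>0$ and put $I=\int|f_u|^2du$. Equation (\ref{osc}) gives
\[
E_j\int|f|^2u^{-1}du=I+\int u^2|f|^2du+i\mu .
\]
The ground state energies of the hydrogen atom and of the three-dimensional oscillator imply $\int|f|^2u^{-1}du\le\sqrt I$ and $\int u^2|f|^2du\ge9/(4I)$. Hence $|\Omega_j|^2\ge[(I+9/(4I))^2+\mu^2]/I$, and minimizing over $I$ shows that
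\begin{equation}
|\Omega_j|\ge B\equiv\max\big(2.14,\sqrt{2|\mu|}\big).
\end{equation}
With $z_j=\Omega/\Omega_j$, equation (\ref{ratio}) reads
\[
-\ln R=2\sum_j\artanh\frac{2\Re z_j}{1+|z_j|^2},\qquad\text{while}\qquad \frac\omega T=4\sum_j\Re z_j .
\]
All terms are positive by (\ref{quad}), so the sums can be compared term by term. Using $\artanh\xi\ge\xi$ for the lower bound and the convexity of $\artanh$ for the upper bound, we find
\begin{equation}
\frac1{1+z^2}\le\frac{-\ln R}{\omega/T}\le\frac{\artanh z}{z},\qquad z=\frac\Omega B<1 .
\label{bound}
\end{equation}
The quantity $B\omega_0/T$ is positive and continuous in $\mu$. By (\ref{trans}) and (\ref{sub}) it tends to $\sqrt2\,\pi$ and to infinity at the two ends. It is therefore bounded away from zero, and $\ln R=-\omega/T+O((\omega/T)^3)$ as $\omega/T\to0$, uniformly in $\mu$.

At $\mu=0$ the bound can be sharpened. The $E_j$ are then real, and the ratio of corresponding terms is $\int_0^1(1-t^2|z_j|^2)(1+t^4|z_j|^4)^{-1}dt$. This lies between $1-z^2/3-z^4/5$ and $1$, with $z<\omega/(7T)$. For a critical flow, $\ln R$ is thus within $7\%$ of $-\omega/T$ for all $\omega\le3T$.

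The full frequency dependence simplifies as $\mu\to\pm\infty$ with $\zeta=\omega/\kappa$ fixed. In terms of the regularized determinant $\det_2(1-E{\cal K})=e^{E\Tr{\cal K}}\det(1-E{\cal K})$,
\[
R=e^{-\omega/T}\left|\frac{\det_2(1-E{\cal K})}{\det_2(1+E{\cal K})}\right|^2 .
\]
After rescaling $u$, we have $\sqrt{|\mu|}\,{\cal K}={\cal A}\,{\cal C}_\mu{\cal A}^\dagger$, where $L=1-\partial_u^2$ and
\[
{\cal A}=u^{-1/2}L^{-1/2},\qquad
{\cal C}_\mu=L^{1/2}(-\partial_u^2+u^2/\mu^2\pm i)^{-1}L^{1/2}.
\]
The hydrogen spectrum shows that $\cal A$ has singular values $(2j)^{-1/2}$, $j\ge1$, whose fourth powers are summable. The operators ${\cal C}_\mu$ have norm at most $\sqrt2$. They converge on the dense set $L^{-1/2}(-\partial_u^2\pm i)C_c^\infty$, and hence strongly.

The product therefore converges in Hilbert--Schmidt norm, in which $\det_2$ is continuous \cite{S}. Its limit is the pure Coulomb operator, with eigenvalues $1/(2j\sqrt{\pm i})$. The limiting eigenvalues of $E{\cal K}$ are $\zeta/j$ for $\mu\to+\infty$ and $i\zeta/j$ for $\mu\to-\infty$. The Weierstrass product for $\Gamma$, with (\ref{trans}) and (\ref{sub}), gives
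\begin{equation}
R\to e^{-2\pi\omega/\kappa}\quad(\mu\to-\infty),\qquad\quad
(4\mu)^{4\zeta}R\to\frac{\Gamma(1+\zeta)^2}{\Gamma(1-\zeta)^2}\quad(\mu\to+\infty).
\end{equation}
The first limit is (\ref{hawking}) at every value of $\omega/\kappa$. The second shows that on the subcritical side the negative norm wave is suppressed near integer multiples of $\kappa$.

Finally, a Boltzmann ratio does not imply a Planck spectrum, as stressed in \cite{MP}. At $E=0$ the solution of (\ref{osc}) is a parabolic cylinder function, with $D(0)=\sqrt\pi/\Gamma(\frac34+\frac{i\mu}4)$ and $C(0)=-2\sqrt\pi/\Gamma(\frac14+\frac{i\mu}4)$. The reflection formula gives $n_\pm=\frac2\pi e^{\pi\mu/4}|\Gamma(\frac34+\frac{i\mu}4)|^2$. Hence, as $\Omega\to0$,
\begin{equation}
|\alpha|^2\simeq|\beta|^2\simeq
\frac{\pi^2e^{-3\pi\mu/4}}{(1-r^2)\,|\Gamma(\frac34+\frac{i\mu}4)|^2}\;\Omega .
\end{equation}
The linear vanishing agrees with \cite{MP,RMP}. For $\mu\gg1$ the coefficient is asymptotic to $\pi e^{-\pi\mu/2}/[(1-r^2)\sqrt\mu]$. The exponential is the one found in Eq.~(39) of \cite{CW}.

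\section{Summary}

We have derived the stimulated emission from a near-critical crest directly from the linearized Euler equations. In the limit of a long obstacle, the norm ratio is the universal function (\ref{ratio}). It has the Boltzmann form observed in \cite{W}, within the bounds (\ref{bound}), and its temperature (\ref{temp}) is fixed by the depth and by the value and curvature of the Froude number at the crest. Hawking's law is one limit of this formula. The temperature passes smoothly through the point at which the surface gravity vanishes, so a linear plot of $\ln R$ at low frequency does not by itself show that a horizon is present.

The result concerns linear waves on an ideal fluid, and steady flows with a quadratic Froude maximum and no downstream undulation. We have proved convergence as $\ep\to0$ but have not estimated its rate. The flow in \cite{W} was appreciably subcritical and had an undulation \cite{MP,E}, so we do not claim to reproduce the slope measured there. A direct test would use a long obstacle designed for $F_{\max}=1$, for which (\ref{crit}) predicts the temperature with no adjustable parameter.

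\end{document}
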